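\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[The $K(\pi,1)$ problem is undecidable]{The $K(\pi,1)$ Problem for Real Subspace Arrangements is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study arrangements of codimension $2$ flats of a real Coxeter arrangement. Davis, Januszkiewicz and Scott (1998), extending work of Khovanov (1996), showed that such an arrangement is $K(\pi,1)$ if it is invariant under the reflection group. We show that without invariance these arrangements are universal. For every finite connected complex $X$ we construct a set of codimension $2$ flats of a braid arrangement whose complement has a regular cover homotopy equivalent to a wedge of copies of $X$. Thus every finitely presented group embeds in the fundamental group of such a complement. Moreover, no algorithm decides whether a real subspace arrangement is $K(\pi,1)$, or whether two arrangements have homeomorphic complements.
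\end{abstract}

\maketitle

\section{Introduction}

Let $\mathscr{A}$ be a \emph{subspace arrangement}, that is, a finite set of linear subspaces of a real vector space, none of which contains another. We write $\M(\mathscr{A})$ for the complement of their union. The arrangement is $K(\pi,1)$ if $\M(\mathscr{A})$ is \emph{aspherical}, meaning that it is connected and that $\pi_i$ vanishes for $i>1$. Three problems have guided the topological study of arrangements: to tell which arrangements are $K(\pi,1)$, to understand the groups $\pi_1(\M(\mathscr{A}))$, and to classify the complements. In this paper we show that none of them has an algorithmic solution for real subspace arrangements.

We first recall the positive results. Let $W$ be a finite real reflection group. Brieskorn \cite{brieskorn} identified the fundamental group of the complement of the complexified Coxeter arrangement with the pure Artin group of type $W$, and Deligne \cite{deligne} proved that this complement is aspherical. Since a complex hyperplane has real codimension $2$, it is natural to look for similar theorems about real subspaces of codimension $2$; see Bj\"orner's survey \cite{bjorner}.

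The first such theorems are due to Khovanov \cite{khovanov}. He showed that the $3$-equal arrangement, consisting of all subspaces $x_a=x_b=x_c$ of $\R^N$, is $K(\pi,1)$. He did the same for the arrangement
\[
\mathscr{K}_N=\bigl\{\,\{x\in\R^N: x_a=x_b,\ x_c=x_d\} : a,b,c,d \text{ distinct}\,\bigr\}.
\]
Davis, Januszkiewicz and Scott \cite[Theorem 0.1.9]{blowup} then proved that every $W$-invariant set of codimension $2$ flats of a Coxeter arrangement is $K(\pi,1)$. Barcelo, Severs and White \cite{bsw} introduced the $3$-parabolic arrangement, the analogue for $W$ of the $3$-equal arrangement, and showed that its group has finite index in a right-angled Coxeter group. Some families without symmetry are also understood. A real coordinate subspace arrangement with connected complement is $K(\pi,1)$ exactly when all its members have codimension $2$ \cite{davis-book,prv}, and Kim \cite{kim} obtained $K(\pi,1)$ subarrangements of the $3$-equal arrangement from matroids of rank $3$.

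These results might suggest that there is a combinatorial criterion for a set of codimension $2$ flats of a Coxeter arrangement to be $K(\pi,1)$, and that the resulting groups resemble Coxeter groups. Our main result shows that both expectations fail inside Khovanov's arrangement $\mathscr{K}_N$.

\begin{theorem*}[Corollary \ref{universal}]
From any finite connected simplicial complex $X$ one can construct an integer $N$ and an arrangement $\mathscr{A}\subseteq\mathscr{K}_N$ such that a regular cover of $\M(\mathscr{A})$ is homotopy equivalent to a wedge of infinitely many copies of $X$. In particular, $\pi_1(X)$ embeds in $\pi_1(\M(\mathscr{A}))$, and $\mathscr{A}$ is $K(\pi,1)$ if and only if $X$ is aspherical.
\end{theorem*}

The construction works in every irreducible Coxeter arrangement of large enough rank. A subarrangement of $\mathscr{K}_N$ is given by a finite list of quadruples of indices, so it makes sense to ask for algorithms that take one as input.

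\begin{theorem*}[Theorem \ref{undecidable}]
Among the subarrangements of the arrangements $\mathscr{K}_N$, neither those that are $K(\pi,1)$ nor those that are not form a recursively enumerable set. There is no algorithm to decide whether two such arrangements have isomorphic fundamental groups, or homotopy equivalent complements, or homeomorphic complements.
\end{theorem*}

Thus no family of sufficient conditions with finitely checkable certificates can account for all $K(\pi,1)$ subspace arrangements, and no such family of obstructions can account for all the others. By contrast, the cohomology groups of the complement can be computed from the intersection lattice and its dimension function, by the formula of Goresky and MacPherson \cite{goresky-macpherson}. The same data determine its stable homotopy type \cite{zieg-ziv}. Undecidability has appeared in the subject in the work of K\"uhne and Yashfe \cite{kuhne-yashfe}, where it concerns the existence of an arrangement with prescribed combinatorics. Our results concern the topology of a given arrangement. They do not apply to complex hyperplane arrangements.

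The proofs use two ideas from geometric group theory. One is Davis's method of assembling a space from chambers indexed by a Coxeter group \cite{davis}. The other is that deleting a vertex from a nonpositively curved cube complex exposes the topology of its link, which can be any flag complex. This idea is rooted in the work of Bestvina and Brady \cite{bestvina-brady}, and Leary \cite{leary} used it to construct groups containing the fundamental group of the link. Our contribution is to realize the deletion by linear subspaces. We use the simple roots together with one further root, and the single linear relation among these roots deletes exactly two vertices.

In Section 2 we define an arrangement $\mathscr{W}_L$ for a flag complex $L$. In Section 3 we give a cubical model for its complement and recall what we need about right-angled Coxeter groups. In Section 4 we describe the homotopy groups of the complement and prove universality. Section 5 treats the decision problems. In Section 6 we answer a question from \cite{bsw} about discrete fundamental groups of hyperplane arrangements, and show that these groups are also universal. Section 7 lists open problems.

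\section{Definition of the $\mathscr{W}_L$-arrangement}

Let $W$ be an irreducible finite real reflection group of rank $n\geq3$ acting on $\R^n$, with simple roots $\alpha_1,\ldots,\alpha_n$. A \emph{flat} of the Coxeter arrangement is an intersection of reflecting hyperplanes.

There is a root $\beta=c_1\alpha_1+\cdots+c_n\alpha_n$ with every $c_i>0$. Indeed, if a positive root does not involve all the simple roots, then by irreducibility some simple root outside its support is adjacent to the support in the Coxeter diagram. Reflecting in that simple root enlarges the support. Fix such a $\beta$, put $I=\{0,1,\ldots,n\}$, and define
\[
y_0=-(x,\beta),\qquad y_i=c_i\,(x,\alpha_i)\quad(1\leq i\leq n).
\]
These functions identify $\R^n$ with the hyperplane $y_0+\cdots+y_n=0$ of $\R^I$, and each equation $y_i=0$ defines a reflecting hyperplane. Any $n$ of the $y_i$ are linearly independent on $\R^n$.

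Let $L$ be a simplicial complex with vertex set $I$. We count the empty set as a simplex, and we do not distinguish $L$ from its geometric realization. Recall that $L$ is \emph{flag} if every set of pairwise adjacent vertices is a simplex. We call $L$ \emph{admissible} if it is flag and connected, and $I\notin L$.

\begin{definition}
For an admissible complex $L$, the arrangement $\mathscr{W}_L$ consists of the subspaces
\[
\{x\in\R^n: y_i=y_j=0\},\qquad \{i,j\}\notin L.
\]
\end{definition}

These are distinct codimension $2$ flats of the Coxeter arrangement. For $y\in\R^I$ let $Z(y)=\{i:y_i=0\}$, and put
\[
U_L=\{y\in\R^I: Z(y)\in L\}.
\]
Since $L$ is flag, $U_L$ is the complement of the coordinate subspaces $y_i=y_j=0$ with $\{i,j\}\notin L$. Therefore
\begin{equation}\label{section}
\M(\mathscr{W}_L)=\{y\in U_L: y_0+\cdots+y_n=0\}.
\end{equation}
In particular, the complement depends only on $L$.

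\begin{example}[When $W$ is of type $A$]\label{typeA}
Use coordinates $x_0,\ldots,x_n$ with indices modulo $n+1$, and take $y_i=x_i-x_{i+1}$. Then $\mathscr{W}_L$ consists of the subspaces
\[
x_i=x_{i+1},\quad x_j=x_{j+1},\qquad\{i,j\}\notin L,
\]
of the hyperplane $\sum x_i=0$. Dropping the equation $\sum x_i=0$ multiplies the complement by $\R$. If $\{i,i+1\}\in L$ for all $i$, the result is a subarrangement of $\mathscr{K}_{n+1}$.
\end{example}

The conditions we have placed on $L$ do not restrict its homotopy type.

\begin{lemma}\label{realize}
There is an algorithm which, given a finite connected simplicial complex $X$, produces an integer $n$ and an admissible complex $L$ on $\{0,\ldots,n\}$ such that:
\begin{enumerate}
\item $L$ is homotopy equivalent to $X$;
\item $\{i,i+1\}\in L$ for all $i$ modulo $n+1$;
\item every simplex of $L$ omits at least $7$ vertices.
\end{enumerate}
Any larger value of $n$ can also be achieved.
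\end{lemma}

\begin{proof}
Take the barycentric subdivision of $X$, and attach to one of its vertices a path with nine new vertices. The result $L_0$ is a connected flag complex homotopy equivalent to $X$, and each of its simplices omits at least seven vertices. Choose a cyclic sequence $f(0),\ldots,f(n)$ of vertices of $L_0$ in which every vertex occurs and consecutive terms are equal or adjacent. Repeating a term increases $n$ by one. Let
\[
L=\{\sigma\subseteq I: f(\sigma)\in L_0\}.
\]
Then $L$ is admissible, and (2) and (3) hold.

The map $f:L\to L_0$ is simplicial, and so is any right inverse $g$ of $f$ on vertices. For $\sigma\in L$, the set $\sigma\cup gf(\sigma)$ has image $f(\sigma)$, so it is a simplex of $L$. Hence $gf$ is linearly homotopic to the identity, which proves (1).
\end{proof}

\section{Cube Complexes and Right-Angled Coxeter Groups}

In this section we replace $\M(\mathscr{W}_L)$ by a cube complex with two vertices removed. We then recall a covering of that cube complex, which is used in the next section. Fix an admissible complex $L$, and note that $0\notin U_L$ because $I\notin L$.

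Let $U_L^\circ$ be the set of points of $U_L$ having both a positive and a negative coordinate. By \eqref{section}, $\M(\mathscr{W}_L)\subseteq U_L^\circ$.

\begin{lemma}\label{product}
There is a homeomorphism $\M(\mathscr{W}_L)\times\R\to U_L^\circ$ that restricts to the inclusion on $\M(\mathscr{W}_L)\times\{0\}$.
\end{lemma}

\begin{proof}
Write $y=y^+-y^-$, where $y^+$ and $y^-$ are nonnegative vectors with disjoint supports, and send $(y,s)$ to $e^sy^+-y^-$. This preserves the sign of every coordinate. The inverse sends $z\in U_L^\circ$ to $(e^{-s}z^+-z^-,s)$, where $e^s=\sum z_i^+/\sum z_i^-$.
\end{proof}

Consider the subcomplex
\[
R=\bigl\{t\in[-1,1]^I:\{i:|t_i|<1\}\in L\bigr\}
\]
of the cube, known as the real moment-angle complex of $L$. It lies in the $n$-sphere $S=\partial[-1,1]^I$, and its dimension is the largest cardinality of a simplex of $L$. Let $v=(1,\ldots,1)$, and let $R^\circ$ be the union of the cubes of $R$ that contain neither $v$ nor $-v$.

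\begin{proposition}\label{model}
The space $U_L$ deformation retracts onto $R$, and both $U_L^\circ$ and $R-\{\pm v\}$ deformation retract onto $R^\circ$. Moreover, $U_L\cap S$ and $U_L^\circ\cap S$ are homeomorphic to the interiors of regular neighborhoods of $R$ and $R^\circ$ in $S$, respectively.
\end{proposition}

\begin{proof}
The centers of the faces of $S$ are the nonzero vectors in $\{-1,0,1\}^I$. Write $\epsilon\leq\epsilon'$ if $\epsilon'$ agrees with $\epsilon$ wherever $\epsilon$ is nonzero. The simplices of the barycentric subdivision $S'$ of $S$ are the chains $\epsilon_1<\cdots<\epsilon_k$. An interior point of such a simplex has sign vector $\epsilon_k$, and lies in the interior of the cube with center $\epsilon_1$.

Let $P$ be the set of vertices of $S'$ that lie in $U_L$. It is an upper order ideal, and it consists of the centers of the cubes of $R$. Membership in $U_L$ depends only on the sign vector. Hence, by the previous paragraph, $R$ is the full subcomplex of $S'$ on $P$, and $S-U_L$ is the full subcomplex on the remaining vertices. Let $h:S'\to[0,1]$ be the simplicial map that is $0$ on $P$ and $1$ on the other vertices. Then $U_L\cap S=h^{-1}[0,1)$. By sliding along the segments from $h^{-1}(1)$ to $h^{-1}(0)$ in each simplex, we see that this set deformation retracts onto $R$ and is homeomorphic to $h^{-1}[0,\frac12)$. The latter is the interior of a regular neighborhood of $R$ \cite[Chapter 3]{rourke-sanderson}. Finally, $U_L$ deformation retracts radially onto $U_L\cap S$.

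A cube contains $v$ exactly when its center has no negative coordinate, and contains $-v$ exactly when its center has no positive coordinate. So the centers of the cubes of $R^\circ$ are the vertices of $S'$ that lie in $U_L^\circ$. They also form an upper order ideal, and the same argument applies to $U_L^\circ$ and $R^\circ$.

Since $I\notin L$, no cube of $R$ contains both $v$ and $-v$. In each cube containing one of them, project radially away from that vertex onto the faces that do not contain it. These projections agree on common faces, and give a deformation retraction of $R-\{\pm v\}$ onto $R^\circ$.
\end{proof}

Thus the inclusion $\M(\mathscr{W}_L)\subseteq U_L$ is, up to homotopy equivalence, the inclusion $R-\{\pm v\}\subseteq R$.

Now let $W'$ be the right-angled Coxeter group with generators $s_i$, $i\in I$, and relations
\begin{enumerate}
\item $s_i^2=1$ for all $i\in I$,
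\item $s_is_j=s_js_i$ for all $\{i,j\}\in L$.
\end{enumerate}
Let $\varphi':W'\to\{\pm1\}^I$ send $s_i$ to the sign change of the $i$th coordinate. For $\sigma\subseteq I$, let $W'_\sigma$ be the subgroup generated by the $s_i$ with $i\in\sigma$. Write $\ell$ for word length, and $D(w)=\{i:\ell(ws_i)<\ell(w)\}$ for the descent set of $w$. We use the following standard facts \cite[Chapter 4]{davis-book}.
\begin{enumerate}
\item[(C1)] The group $W'_\sigma$ is finite if and only if $\sigma\in L$. In that case $\varphi'$ maps it isomorphically onto $\{\pm1\}^\sigma$.
\item[(C2)] Each coset $wW'_\sigma$ has a unique element of minimal length. This element is $w$ if and only if $D(w)\cap\sigma=\emptyset$.
\item[(C3)] The group $W'_{D(w)}$ is finite. Thus $D(w)\in L$.
\end{enumerate}

Let $K=R\cap[0,1]^I$. This is a cone with apex $v$ and base $L$: the map $t\mapsto(v-t)/\sum_i(1-t_i)$ is a homotopy equivalence $K-\{v\}\to L$. The \emph{Davis complex} of $W'$ is
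\[
\Sigma=(W'\times K)/\sim,\qquad (w,t)\sim(w',t)\ \text{ if }\ w^{-1}w'\in W'_{Z(t)}.
\]
We write $[w,t]$ for the class of $(w,t)$, and call the image $wK$ of $\{w\}\times K$ a \emph{chamber}. Since $Z(t)\in L$ for all $t\in K$, the space $\Sigma$ is a locally finite polyhedron on which $W'$ acts properly, with point stabilizers conjugate to the groups $W'_{Z(t)}$. By (C1), the subgroup $\ker\varphi'$ acts freely. The complex $R$ is glued from the reflected copies of $K$ by the same rule, with $\{\pm1\}^I$ in place of $W'$. Therefore
\[
p:\Sigma\to R,\qquad p[w,t]=\varphi'(w)\,t,
\]
is a regular covering with group $\ker\varphi'$.

\section{Homotopy Groups of $\M(\mathscr{W}_L)$}

For the $3$-parabolic arrangement, the fundamental group is the kernel of a map from a right-angled Coxeter group to a finite group \cite[Theorem 4.1]{bsw}. For $\mathscr{W}_L$ such a kernel is only a quotient of the fundamental group, and the difference is measured by $L$.

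\begin{theorem}\label{main}
Let $L$ be admissible. Then $\M(\mathscr{W}_L)$ has a regular cover, with group $\ker\varphi'$, that is homotopy equivalent to a wedge of countably infinitely many copies of $L$. Furthermore:
\begin{enumerate}
\item The space $U_L$ is aspherical with fundamental group $\ker\varphi'$, and the inclusion $\M(\mathscr{W}_L)\subseteq U_L$ induces an exact sequence
\[
1\to \pi_1(L)*\pi_1(L)*\cdots\to\pi_1(\M(\mathscr{W}_L))\to\ker\varphi'\to1.
\]
\item The arrangement $\mathscr{W}_L$ is $K(\pi,1)$ if and only if $L$ is aspherical.
\item If $L$ is contractible, then the inclusion $\M(\mathscr{W}_L)\subseteq U_L$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

We need two lemmas. They follow the argument by which Davis \cite{davis} proved that $\Sigma$ is contractible.

\begin{lemma}\label{mirrors}
If $\sigma$ is a nonempty simplex of $L$, then
\[
K^\sigma=\{t\in K: t_i=0\text{ for some }i\in\sigma\}
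\]
is contractible.
\end{lemma}

\begin{proof}
First increase the coordinates outside $\sigma$ linearly to $1$. The set $\{i:t_i<1\}$ can only shrink, so we remain in $K$. Then decrease the coordinates in $\sigma$ linearly to $0$. Now $\{i:t_i<1\}\subseteq\sigma$, so again we remain in $K$. A coordinate in $\sigma$ that starts at $0$ stays at $0$ throughout. Hence this is a contraction of $K^\sigma$ within itself.
\end{proof}

\begin{lemma}\label{wedge}
For any subset $T\subseteq W'$, the space
\[
\Sigma_T=\Sigma-\{[w,v]:w\in T\}
\]
is homotopy equivalent to a wedge of copies of $L$ indexed by $T$. In particular, $\Sigma=\Sigma_\emptyset$ is contractible.
\end{lemma}

\begin{proof}
List the elements of $W'$ as $w_1=1,w_2,w_3,\ldots$ in order of nondecreasing length. Put $C_k=w_kK\cap\Sigma_T$ and $Y_k=C_1\cup\cdots\cup C_k$. The point $[w,v]$ lies only in the chamber $wK$, since $Z(v)=\emptyset$. So $C_k\cong K$ is contractible if $w_k\notin T$, and $C_k\cong K-\{v\}$ is homotopy equivalent to $L$ if $w_k\in T$.

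Let $k>1$. A point $[w_k,t]$ lies in an earlier chamber if and only if the coset $w_kW'_{Z(t)}$ contains an earlier element. By (C2), this happens if and only if $w_k$ is not the shortest element of the coset, that is, if and only if $Z(t)$ meets $D(w_k)$. Hence
\[
Y_{k-1}\cap C_k=w_kK^{D(w_k)}.
\]
By (C3), $D(w_k)$ is a nonempty simplex of $L$. By Lemma \ref{mirrors} the intersection is therefore a contractible subpolyhedron. It follows that the inclusion of $Y_{k-1}$ extends to a homotopy equivalence $Y_{k-1}\vee C_k\to Y_k$.

All these spaces are connected. By induction we obtain homotopy equivalences
\[
\bigvee_{j\leq k,\ w_j\in T}L\longrightarrow Y_k,
\]
each extending the previous one. Every compact subset of $\Sigma_T$ lies in some $Y_k$, and every compact subset of $\bigvee_TL$ lies in a finite subwedge. So the union of these maps induces isomorphisms on all homotopy groups, and is a homotopy equivalence by Whitehead's theorem.
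\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemma \ref{product} and Proposition \ref{model}, we may replace the inclusion $\M(\mathscr{W}_L)\subseteq U_L$ by $R-\{\pm v\}\subseteq R$. Since $\Sigma$ is contractible, $R$ is aspherical with fundamental group $\ker\varphi'$.

The preimage of $R-\{\pm v\}$ under $p$ is $\Sigma_T$, where $T=\{w\in W':\varphi'(w)v=\pm v\}$. This set is a union of two cosets of $\ker\varphi'$. It is countably infinite, because $W'$ is infinite by (C1). Lemma \ref{wedge} now gives the first assertion, and the sequence in (1) is the exact sequence of the connected regular covering $\Sigma_T\to R-\{\pm v\}$.

A connected complex is aspherical if and only if any one of its connected covers is. A wedge of aspherical complexes is aspherical, and $L$ is a retract of $\bigvee_TL$. This proves (2).

If $L$ is contractible, then by (1) and (2) the inclusion is a map of aspherical spaces that induces an isomorphism on $\pi_1$. This proves (3).
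\end{proof}

\begin{example}\label{octahedron}
Let $W=A_5$, and let $L$ be the boundary of the octahedron with opposite pairs $\{0,3\}$, $\{1,4\}$, $\{2,5\}$. Then $\mathscr{W}_L$ consists of the three subspaces
\[
\{x_0=x_1,\ x_3=x_4\},\qquad\{x_1=x_2,\ x_4=x_5\},\qquad\{x_2=x_3,\ x_5=x_0\}.
\]
Here $R$ is a $3$-torus. The cover in Theorem \ref{main} is homotopy equivalent to $\R^3$ with an infinite discrete set removed, so $\mathscr{W}_L$ is not $K(\pi,1)$.
\end{example}

Combining Theorem \ref{main} with Lemma \ref{realize} and Example \ref{typeA}, we obtain the first theorem of the introduction.

\begin{corollary}\label{universal}
There is an algorithm which, given a finite connected simplicial complex $X$, produces an arrangement $\mathscr{A}\subseteq\mathscr{K}_N$ such that a regular cover of $\M(\mathscr{A})$ is homotopy equivalent to a wedge of infinitely many copies of $X$. In particular, $\pi_i(X)$ embeds in $\pi_i(\M(\mathscr{A}))$ for all $i\geq1$, and $\mathscr{A}$ is $K(\pi,1)$ if and only if $X$ is aspherical.
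\end{corollary}

\begin{corollary}\label{groups}
There is a single arrangement $\mathscr{A}\subseteq\mathscr{K}_N$ such that $\pi_1(\M(\mathscr{A}))$ contains every finitely presented group. Every group with a finite classifying space embeds in the group of a $K(\pi,1)$ subarrangement of some $\mathscr{K}_N$.
\end{corollary}

\begin{proof}
By a theorem of Higman \cite{higman}, there is a finitely presented group containing all finitely presented groups. Apply Corollary \ref{universal} to a triangulated presentation complex of this group. For the second statement, apply it to the classifying space.
\end{proof}

Thus the group of such an arrangement can contain every finite group. It need not be linear or residually finite, and its word problem need not be solvable.

\section{Decision Problems}

Let $\mathcal{D}$ be the set of all subarrangements of the arrangements $\mathscr{K}_N$, $N\geq4$.

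\begin{theorem}\label{undecidable}
The following hold.
\begin{enumerate}
\item Neither the set of $K(\pi,1)$ arrangements in $\mathcal{D}$ nor its complement in $\mathcal{D}$ is recursively enumerable.
\item No algorithm decides whether the complements of two arrangements in $\mathcal{D}$ are homeomorphic. The same holds for being homotopy equivalent, and for having isomorphic fundamental groups.
\item No algorithm decides, for $\mathscr{A}\in\mathcal{D}$, whether $\pi_1(\M(\mathscr{A}))$ is torsion-free. The same holds for being residually finite, for being linear, and for having solvable word problem.
\end{enumerate}
\end{theorem}

The following three known results will be used.

\begin{theorem}[Collins and Miller \cite{collins-miller}]\label{cm}
There is a finite aspherical $2$-complex whose fundamental group has unsolvable word problem.
\end{theorem}

\begin{theorem}[S. P. Novikov; see \cite{vkf,chernavsky-leksine}]\label{novikov}
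For each $d\geq5$ there is a computable sequence $N_1,N_2,\ldots$ of triangulated closed $d$-manifolds, each with the integral homology of the sphere, such that $\{j:\pi_1(N_j)=1\}$ is not recursive.
\end{theorem}

\begin{theorem}[Adian and Rabin; see {\cite[Section IV.4]{lyndon-schupp}}]\label{rabin}
For each finitely presented group $B$ there is a computable sequence of finite presentations of groups $G_1,G_2,\ldots$ such that each $G_j$ is trivial or contains $B$, and $\{j:G_j=1\}$ is not recursive.
\end{theorem}

For the homeomorphism problem we must strengthen part (3) of Theorem \ref{main}. We use the weak $h$-cobordism theorem \cite{connell}: if $C$ is a compact $h$-cobordism of dimension at least $6$ between $\partial_0C$ and $\partial_1C$, then $C-\partial_1C$ is homeomorphic to $\partial_0C\times[0,1)$.

\begin{proposition}\label{homeo}
Let $L$ be admissible and contractible, and suppose that every simplex of $L$ omits at least $7$ vertices. Then $\M(\mathscr{W}_L)\times\R$ is homeomorphic to $U_L$.
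\end{proposition}

\begin{proof}
The hypothesis gives $n\geq7$ and $\dim R\leq n-6$. By Theorem \ref{main}(3) and Proposition \ref{model}, the inclusion $R^\circ\subseteq R$ is a homotopy equivalence. Choose regular neighborhoods $Q^\circ$ of $R^\circ$ and $Q$ of $R$ in the $n$-sphere $S$, with $Q^\circ\subseteq\operatorname{int}Q$, and let $C=Q-\operatorname{int}Q^\circ$. We claim that $C$ is an $h$-cobordism between $\partial Q^\circ$ and $\partial Q$.

The spaces $\partial Q^\circ$, $C$ and $\partial Q$ are deformation retracts of $Q^\circ-R^\circ$, $Q-R^\circ$ and $Q-R$, respectively. Removing a polyhedron of codimension at least $3$ from a manifold affects neither connectedness nor $\pi_1$. Since $Q^\circ\subseteq Q$ is a homotopy equivalence, the inclusions of all three spaces in $Q$ induce isomorphisms on $\pi_1$. Excision in the universal cover of $Q$ gives
\[
H_*(\widetilde{C},\widetilde{\partial Q^\circ})\cong H_*(\widetilde{Q},\widetilde{Q^\circ})=0.
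\]
So $\partial Q^\circ\subseteq C$ is a homotopy equivalence. By Poincar\'e duality with coefficients in the group ring, so is $\partial Q\subseteq C$. This proves the claim.

By the weak $h$-cobordism theorem, $\operatorname{int}Q$ is $Q^\circ$ with an open collar attached, so it is homeomorphic to $\operatorname{int}Q^\circ$. Hence $U_L\cap S\cong U_L^\circ\cap S$ by Proposition \ref{model}. Both $U_L$ and $U_L^\circ$ are invariant under positive scaling and miss the origin, so $U_L\cong U_L^\circ$. Lemma \ref{product} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{undecidable}}]
Proof of 1. By Corollary \ref{universal}, it suffices to prove the corresponding statement for aspherical finite connected complexes. This is a known consequence of Theorems \ref{cm} and \ref{novikov}, and we include the argument.

Let $Y$ be the complex of Theorem \ref{cm}. Given a word $w$ in the generators of $\pi_1(Y)$, form a complex $X_w$ from $Y$, a torus $S^1\times S^1$, and a cylinder. Attach one end of the cylinder along $w$ and the other along $S^1\times\{1\}$. A triangulation of $X_w$ can be computed from $w$. If $w=1$, then $X_w$ is homotopy equivalent to $Y\vee S^1\vee S^2$, which is not aspherical. If $w\neq1$, then $w$ has infinite order, since the group of a finite aspherical complex is torsion-free. In this case $X_w$ is a graph of aspherical spaces with $\pi_1$-injective attaching maps, so it is aspherical \cite[Theorem 1B.11]{hatcher}. The trivial words form a recursively enumerable set that is not recursive, so the nontrivial words are not recursively enumerable. Hence neither are the aspherical complexes.

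Next let $X_j$ be the manifold $N_j$ of Theorem \ref{novikov} with one open $d$-simplex removed. It is acyclic, and $\pi_1(X_j)=\pi_1(N_j)$. If this group is trivial, then $X_j$ is contractible. Otherwise the universal cover of $X_j$ has at least two boundary spheres. An arc joining two of them has intersection number $\pm1$ with each, so the universal cover has $H_{d-1}\neq0$, and $X_j$ is not aspherical. The set of $j$ with $\pi_1(N_j)=1$ is recursively enumerable and not recursive, so its complement is not recursively enumerable. Hence neither are the complexes that fail to be aspherical.

Proof of 2. Apply Lemma \ref{realize} to $X_j$ to get an acyclic admissible complex $L$ on $\{0,\ldots,n\}$. In $\R^{n+2}$, with coordinates $x_0,\ldots,x_{n+1}$, let $\mathscr{B}_j$ consist of the subspaces
\[
x_a=x_{a+1},\quad x_b=x_{b+1},\qquad\{a,b\}\notin L.
\]
Let $\mathscr{A}_j$ be the arrangement in $\R^{n+2}$ obtained by replacing $x_{n+1}$ with $x_0$ in these equations. Both arrangements lie in $\mathcal{D}$, by Lemma \ref{realize}(2), and
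\[
\M(\mathscr{A}_j)\cong\M(\mathscr{W}_L)\times\R^2,\qquad \M(\mathscr{B}_j)\cong U_L\times\R.
\]
If $\pi_1(N_j)=1$, then $L$ is contractible, and the two complements are homeomorphic by Proposition \ref{homeo}.

Conversely, suppose that their fundamental groups are isomorphic. The group $\ker\varphi'$ has finite index in a Coxeter group, so it is finitely generated and linear. By Mal'cev's theorem it is residually finite, and so every surjective endomorphism of it is injective. The surjection $\pi_1(\M(\mathscr{W}_L))\to\ker\varphi'$ of Theorem \ref{main}(1) is therefore an isomorphism, and $\pi_1(L)=1$. Thus each of the three relations in (2) holds for $\mathscr{A}_j$ and $\mathscr{B}_j$ exactly when $\pi_1(N_j)=1$, which is undecidable.

Proof of 3. Let $B$ be the product of $\mathbb{Z}/2$ and a finitely presented group with unsolvable word problem. Then $B$ has none of the four properties, and neither does any finitely presented group containing it. Apply Lemma \ref{realize} to a presentation complex of the group $G_j$ of Theorem \ref{rabin}, and regard $\mathscr{W}_L$ as a member of $\mathcal{D}$ by Example \ref{typeA}. If $G_j\neq1$, then $\pi_1(\M(\mathscr{W}_L))$ contains $B$. If $G_j=1$, then it is isomorphic to $\ker\varphi'$. This group is torsion-free, being the group of the finite aspherical complex $R$. It has the other three properties because it has finite index in a Coxeter group.
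\end{proof}

We remark that the complements of $\mathscr{A}_j$ and $\mathscr{B}_j$ have isomorphic integral cohomology rings for every $j$. Indeed, the links of $\pm v$ in $R$ are copies of the acyclic complex $L$, so removing these two points does not change the cohomology.

\section{Discrete Fundamental Groups of Hyperplane Arrangements}

Let $\mathscr{H}$ be an essential arrangement of linear hyperplanes in $\R^n$. Its \emph{chamber graph} has the chambers of $\mathscr{H}$ as vertices, two being adjacent if they share a wall. The \emph{discrete fundamental group} $A_1(\mathscr{H})$ is the fundamental group of the complex obtained by attaching a $2$-cell to each $3$-cycle and each $4$-cycle of this graph \cite[Proposition 5.12]{foundations}. It is denoted $A_1^{n-2}(\mathscr{C}(\mathscr{H}))$ in \cite{bsw}.

Barcelo, Severs and White showed that for a Coxeter arrangement this is the group of the $3$-parabolic arrangement. (The analogue that they conjectured for higher homotopy groups and all $k$-parabolic arrangements is false \cite{yamagata}.) They asked whether $A_1(\mathscr{H})$ is always the fundamental group of the complement of a subspace arrangement. Their argument extends to give a positive answer. Let $\mathscr{H}_3$ be the set of codimension $2$ flats that lie in at least three hyperplanes of $\mathscr{H}$. For a Coxeter arrangement this is the $3$-parabolic arrangement.

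\begin{proposition}\label{discrete}
$\pi_1(\M(\mathscr{H}_3))\cong A_1(\mathscr{H})$.
\end{proposition}

\begin{proof}
The complement of a union of flats is homotopy equivalent to the subcomplex of the zonotope of $\mathscr{H}$ formed by the faces dual to the cones not contained in that union \cite[Proposition 3.1]{bjorner-ziegler}. For $\mathscr{H}_3$, the $2$-skeleton of this subcomplex consists of the chamber graph and the quadrilateral faces. The chamber graph is bipartite, so it suffices to show that every $4$-cycle bounds a face.

A cycle through four distinct chambers crosses two hyperplanes $H$ and $H'$ alternately, and crosses no others. So the four chambers lie in a single chamber $O$ of $\mathscr{H}-\{H,H'\}$. The convex set $O$ meets all four quadrants determined by $H$ and $H'$, and therefore meets $H\cap H'$. The face dual to the cone $O\cap H\cap H'$ is bounded by the given cycle.
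\end{proof}

\begin{theorem}
Every finitely presented group embeds in $A_1(\mathscr{H})$ for some hyperplane arrangement $\mathscr{H}$ defined over $\mathbb{Q}$. No algorithm decides, for such $\mathscr{H}$, whether $\mathscr{H}_3$ is $K(\pi,1)$.
\end{theorem}

\begin{proof}
Let $L$ be as in Lemma \ref{realize}. In the space $y_0+\cdots+y_n=0$, let $\mathscr{H}$ consist of the hyperplanes $y_i=0$ for $i\in I$, and $y_i+y_j=0$ for $\{i,j\}\notin L$. Any three of these linear forms involve at most six of the $n+1\geq8$ coordinates. So they are dependent on this space only if they are dependent on $\R^I$. There the only dependent triples are $\{y_i,y_j,y_i+y_j\}$. Thus $\mathscr{H}_3=\mathscr{W}_L$. Both statements now follow from Proposition \ref{discrete}, Theorem \ref{main}, and the proof of Theorem \ref{undecidable}(1).
\end{proof}

\section{Conclusion and Open Problems}

We have seen that the theorem of Davis, Januszkiewicz and Scott cannot be extended to an effective criterion for arbitrary sets of codimension $2$ flats. It remains to locate the boundary between the decidable and the undecidable cases.

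First, our arrangements lie in spaces of unbounded dimension. This is unavoidable for flats of braid arrangements, since there are only finitely many in each dimension. For general subspaces one can fix the dimension. Every arrangement of codimension $2$ subspaces of $\R^4$ is $K(\pi,1)$. This follows from the sphere theorem, because any two great circles in the $3$-sphere meet or are linked. Example \ref{octahedron} shows that the statement fails in $\R^5$.

\begin{question}
Is there an $n$ for which the $K(\pi,1)$ problem is undecidable for arrangements of rational codimension $2$ subspaces of $\R^n$?
\end{question}

Second, the braid arrangement has two kinds of codimension $2$ flats, and our construction depends on those in $\mathscr{K}_N$. The arrangement $\mathscr{W}_L$ of Example \ref{typeA} lies in the $3$-equal arrangement only if every non-edge of $L$ has the form $\{i,i+1\}$, which leaves very few possibilities for $L$.

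\begin{question}
Is the $K(\pi,1)$ problem decidable for subarrangements of the $3$-equal arrangement? Which groups embed in their fundamental groups?
\end{question}

Finally, our method relies on the fact that a real hyperplane can miss an orthant. We do not know a substitute for this over $\mathbb{C}$, and we leave open whether the $K(\pi,1)$ problem is decidable for complex hyperplane arrangements defined over $\mathbb{Q}$.

\end{document}
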